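# Jacobi's identity over every commutative semiring, and the signed tropical Sylvester–Franke theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akian, Gaubert and Niv proved a form of Jacobi's complementary minor identity for nonsingular matrices over extended tropical semirings. We prove it for every matrix over every commutative semiring with a symmetry, and we determine the remainder exactly. Their relation turns out to be one of $r!+1$ relations of the same kind. We extend these relations to Pfaffians, and we interpolate between the two sides of the identity along the partition lattice. We also prove a transfer principle for products of minors, and we determine the determinant of every compound matrix over the symmetrized max-plus semiring.

## 1. Introduction

### 1.1 Notation

All semirings are commutative, and their operations are written $+$ and $\cdot$. A *symmetry* is multiplication by an element $\varepsilon$ with $\varepsilon^2=1$. This element is written $\ominus 1$ in [AGN], and the choice $\varepsilon=1$ is always allowed. Put
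$$a^\circ=a+\varepsilon a,\qquad a\succeq^\circ b\iff a=b+c^\circ\ \text{ for some }c.$$
The relation $\succeq^\circ$ is transitive and compatible with sums and products.

Determinants are defined with the signs $\varepsilon^{\operatorname{inv}\sigma}$, where $\operatorname{inv}$ counts inversions. For an $n\times n$ matrix $A$, let $A[I,J]$ be the submatrix with rows $I$ and columns $J$. Let $A(I|J)$ be the submatrix obtained by deleting them. The compound matrix is $A^{\wedge k}=(\det A[I,J])_{|I|=|J|=k}$. We put
$$C=(c_{ij}),\qquad c_{ij}=\det A(i|j),\qquad (\operatorname{adj}A)_{ji}=\varepsilon^{i+j}c_{ij}.$$
The matrix $A$ is *nonsingular* if $\det A$ is invertible.

We call a semiring with a symmetry *tropical* if it has a morphism $a\mapsto|a|$, the modulus, to a totally ordered idempotent semifield, such that:

* **(T1)** if $|a|<|b|$, then $a+b=b$;
* **(T2)** if $b=a+c$ is invertible and $|a|=|b|$, then $a=b$.

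The semirings $\mathcal T$ of [AGN] satisfy these axioms and some further ones. The standard examples are the max-plus semiring $\mathbb R_{\max}$, the supertropical semiring $\mathbb{ER}_{\max}$, and the symmetrized max-plus semiring $\mathbb{SR}_{\max}$.

### 1.2 Previous results

Let $|I|=|J|=r\ge1$. After clearing denominators, the tropical Jacobi theorem of [AGN] says that
$$\det C[I,J]\ \succeq^\circ\ (\det A)^{r-1}\det A(I|J)\tag{1}$$
for **nonsingular** $A$ over a semiring $\mathcal T$. The closest other results that I know are the following.

* Over $\mathbb{ER}_{\max}$, Izhakian and Rowen [IR, Theorem 4.9] proved equality for $r=n$. Shitov [Sh] proved the trace form of (1) for nonsingular matrices.
* Over $\mathbb R_{\max}$, Niv, MacCaig and Sergeev [NMS] proved that either (1) is an equality or $C[I,J]$ has two optimal assignments.
* For nonnegative real matrices, Laddha and Pittu [LP, Theorem 3.3] proved the numerical inequality obtained from (1) by using permanents. They also proved its Sylvester-type companion.

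The transfer principle [RS, G, AGG] turns a ring identity $P=Q$ into $P\succeq^\circ Q$ when the expansion of $Q$ has no cancellation. The right side of (1) has cancellation in general, so this principle does not give (1).

The Sylvester–Franke identity is $\det A^{\wedge k}=(\det A)^{\binom{n-1}{k-1}}$. In [AGN] it is proved in modulus, over $\mathbb R_{\max}$ and $\mathbb{ER}_{\max}$, and for nonsingular matrices when $\varepsilon=1$. For $\varepsilon\ne1$, that paper gives sufficient conditions and a $3\times3$ counterexample.

I quote [AGN] from the arXiv version. I recall that a later version adds a transfer principle for formal series, applied to normalized nonsingular matrices. I have not compared with it, and it may overlap with Theorem D(a) below.

### 1.3 New results

The main theorem removes both hypotheses of (1) and strengthens its conclusion. Call a finite family $(t_\alpha)$ *paired* if there are elements $g_{\alpha\beta}$, for $\alpha\neq\beta$, with
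$$t_\alpha=\sum_{\beta\ne\alpha}g_{\alpha\beta},\qquad g_{\beta\alpha}=\varepsilon g_{\alpha\beta}.$$
Grouping $g_{\beta\gamma}$ with $g_{\gamma\beta}$ shows that a paired family satisfies
$$\sum_{\beta\ne\alpha}t_\beta\ \succeq^\circ\ \varepsilon t_\alpha\qquad\text{for every }\alpha.\tag{2}$$

**Theorem A.** *Let $A$ be any $n\times n$ matrix over any semiring with a symmetry, and let $|I|=|J|=r\geq 1$.*

*(a) The following $r!+1$ elements form a paired family:*
$$t_*=\varepsilon(\det A)^{r-1}\det A(I|J),\qquad t_\sigma=\varepsilon^{\operatorname{inv}\sigma}\prod_{i\in I}c_{i\sigma(i)}\quad(\sigma:I\to J\text{ bijective}).$$

*(b) Let $X$ be a matrix of indeterminates. The polynomial*
$$\Gamma=\tfrac12\Big(\operatorname{per}\big(\operatorname{per}X(i|j)\big)_{i\in I,\,j\in J}-(\operatorname{per}X)^{r-1}\operatorname{per}X(I|J)\Big)$$
*has nonnegative integer coefficients, and*
$$\det C[I,J]=(\det A)^{r-1}\det A(I|J)+\Gamma(A)^\circ .$$

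Relation (1) is the case $\alpha=*$ of (2). Over $\mathbb R_{\max}$, part (a) shows that the maximum of the $t_\alpha$ is attained twice, which gives the theorem of [NMS].

Over $\mathbb R_{\ge0}$ with $\varepsilon=1$, we obtain
$$2\max_\sigma\prod_{i\in I}c_{i\sigma(i)}-\operatorname{per}C[I,J]\ \le\ (\operatorname{per}A)^{r-1}\operatorname{per}A(I|J)\ \le\ \operatorname{per}C[I,J].$$
The upper bound is that of [LP]. Our proof shows that it holds coefficient by coefficient, as does the lower bound for each fixed $\sigma$.

Theorem A is a special case of a statement about Pfaffians. Let $V$ be a finite totally ordered set, with a weight $a_{uv}$ on each two-element subset $uv$, called an edge. Two disjoint edges *cross* if exactly one end of one lies between the ends of the other. Let $\operatorname{cr}M$ be the number of crossing pairs in a matching $M$. The Pfaffian on $U\subseteq V$ is
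$$p(U)=\sum_{M\text{ perfect matching of }U}\varepsilon^{\operatorname{cr}M}\prod_{uv\in M}a_{uv},\qquad p(\emptyset)=1.$$

**Theorem B.** *Over any semiring with a symmetry, let $U,D\subseteq V$, with $|U|$ even and $|D|=2r\ge2$. Put $b_{uv}=p(U\triangle\{u,v\})$. Then the elements*
$$t_*=\varepsilon\,p(U)^{r-1}p(U\triangle D),\qquad t_\mu=\varepsilon^{\operatorname{cr}\mu}\prod_{uv\in\mu}b_{uv}\quad(\mu\text{ a perfect matching of }D)$$
*form a paired family. In particular, $\operatorname{Pf}(b_{uv})_{u<v\in D}\succeq^\circ p(U)^{r-1}p(U\triangle D)$.*

Next we interpolate between the two sides of (1). For a set partition $\pi=\{I_1,\dots,I_m\}$ of $I$, put
$$\Phi_\pi=(\det A)^{r-m}\sum_\sigma\varepsilon^{\operatorname{inv}\sigma}\prod_{s=1}^m\det A\big(I_s\,|\,\sigma(I_s)\big).$$
The sum is over the bijections $\sigma:I\to J$ that are increasing on each block. The finest partition gives the left side of (1), and the coarsest gives the right side.

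**Theorem C.** *If $\pi$ refines $\rho$, then $\Phi_\pi\succeq^\circ\Phi_\rho$ for every matrix over every semiring with a symmetry. When $r<n$, no other pair $(\pi,\rho)$ has this property.*

Over tropical semirings we can treat every classical identity whose right side is a product of minors. An *expression* is a finite formal sum of *terms* $m$ or $\varepsilon m$, where $m$ is a monomial, with no cancellation performed. It is *simple* if its monomials are squarefree and pairwise distinct. Minors and Pfaffians of generic matrices are simple.

**Theorem D.** *Let $Q$ be a product of simple expressions, and let $P$ be an expression that equals $Q$ as an integer polynomial when $\varepsilon=-1$. Then $P(a)\succeq^\circ Q(a)$ in each of these cases:*

*(a) $a$ is a point over a tropical semiring, and $Q(a)$ is invertible;*

*(b) $a$ is any point over $\mathbb R_{\max}$, $\mathbb{ER}_{\max}$ or $\mathbb{SR}_{\max}$.*

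Finally, we settle the Sylvester–Franke identity in the signed case. Call a permutation $\sigma$ *optimal* if $|\prod_i a_{i\sigma(i)}|=|\det A|$. For nonsingular $A$, let $\Omega$ be the bipartite graph on rows and columns formed by the edges of all optimal permutations. The *size* of a connected component of $\Omega$ is its number of rows.

**Theorem E.** *Let $1\le k\le n$, $N=\binom{n-1}{k-1}$ and $\delta=(\det A)^N$.*

*(a) If $A$ is a singular matrix over $\mathbb{SR}_{\max}$, then $\det A^{\wedge k}=\delta$.*

*(b) Let $A$ be nonsingular over a tropical semiring with $\varepsilon\ne1$. Then $\det A^{\wedge k}=\delta$ in the following cases:*

1. *$k=1$ or $k=n$;*
2. *$k=n-1$, and all components of $\Omega$ have size at most $2$;*
3. *all components of $\Omega$ have size at most $2$, and at most one has size $2$.*

*In every other case, $\det A^{\wedge k}=\delta^\circ\ne\delta$.*

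The main tool, switching a path in the union of two matchings, is classical. See Knuth [Kn], Zeilberger [Z], Kuo [Ku] and Fulmek [F]. The quadratic relation in Lemma 3 below, and hence the case $r=2$ of Theorems A and B, is implicit in such bijective proofs. We reach all $r$ by showing that paired families can be glued together, which replaces subtraction and division. The idea of disregarding cancellation among non-dominant monomials, used for Theorem D(a), appears in [Sh].

## 2. Formal expressions

Expressions form the semiring $\mathbb F=\mathbb N[x_1,x_2,\dots][\varepsilon]$, with the relation $\varepsilon^2=1$. An element of $\mathbb F$ is a finite multiset of terms. Evaluation in any semiring with a symmetry is a morphism, so it preserves $\succeq^\circ$ and pairedness.

Let $P^+$ and $P^-$ be the integer polynomials obtained from $P\in\mathbb F$ by setting $\varepsilon=1$ and $\varepsilon=-1$. Inequalities between polynomials are coefficientwise.

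**Lemma 1.** *In $\mathbb F$, we have $P\succeq^\circ Q$ if and only if $P^-=Q^-$ and $P^+\ge Q^+$. In that case $\Gamma=(P^+-Q^+)/2$ has coefficients in $\mathbb N$, and $P=Q+\Gamma^\circ$.*

*Proof.* Necessity is clear. Conversely, suppose a monomial has coefficient $p+p'\varepsilon$ in $P$ and $q+q'\varepsilon$ in $Q$. The conditions say that $p-p'=q-q'$ and $p+p'\ge q+q'$. Hence $p-q=p'-q'\ge0$, and this integer is the coefficient of the monomial in $\Gamma$. ∎

Let $Q^{\rm red}$ be obtained from $Q$ by deleting pairs of terms $m,\varepsilon m$ for as long as possible. It depends only on $Q^-$. Thus
$$P^-=Q^-\quad\Longrightarrow\quad P\succeq^\circ Q^{\rm red}.\tag{3}$$
This is the strong transfer principle of [AGG].

A family in $\mathbb F$ is paired exactly when all its terms can be arranged in pairs $\{m,\varepsilon m\}$, with the two terms of each pair coming from different members. Multiplying all members by one expression preserves pairedness. So does omitting members equal to zero.

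**Lemma 2 (gluing).** *If $(u,(s_\alpha))$ and $(\varepsilon u,(t_\beta))$ are paired families in $\mathbb F$, then so is $((s_\alpha),(t_\beta))$.*

*Proof.* Keep all pairs that involve neither $u$ nor $\varepsilon u$. Each term $z$ of $u$ has a partner $\varepsilon z$ in some $s_\alpha$. The corresponding term $\varepsilon z$ of $\varepsilon u$ has a partner $z$ in some $t_\beta$. Pair these two partners with each other. ∎

## 3. Proofs of Theorems A and B

We work in $\mathbb F$, with indeterminate edge weights.

Let $M,M'$ be matchings covering the sets $W,W'\subseteq V$. Their union, with a common edge counted twice, is a disjoint union of alternating cycles and paths. The ends of the paths are the vertices of $W\triangle W'$.

To *switch* a path component with ends $u,v$ is to move each of its edges to the other matching. The new matchings cover $W\triangle\{u,v\}$ and $W'\triangle\{u,v\}$. Their union is unchanged, and so is the product of their edge weights.

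We claim that a switch changes $\operatorname{cr}M+\operatorname{cr}M'$, modulo $2$, by
$$\#\{w\in W\triangle W':\ w\text{ lies strictly between }u\text{ and }v\}.\tag{4}$$

To see this, call the path $L$. For two edges both in $L$, or both outside $L$, the switch does not affect whether they belong to the same matching. An edge in $L$ and an edge outside $L$ belong to the same matching either before or after the switch, but not both. So the change is congruent to the number of crossings between $L$ and the other edges.

Fix an edge $f$ outside $L$. It shares no vertex with $L$. A walk along $L$ enters or leaves the interval spanned by $f$ exactly at the edges crossing $f$. The number of these edges is therefore odd exactly when $f$ crosses $uv$, that is, when exactly one end of $f$ lies between $u$ and $v$.

Summing over $f$ gives, modulo $2$, the sum of the degrees of the vertices outside $L$ that lie between $u$ and $v$. The vertices of odd degree are those of $W\triangle W'$, and none of them is interior to $L$. This proves the claim.

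**Lemma 3.** *Let $D=\{d_1<\dots<d_{2r}\}$, and put $D_j=D\setminus\{d_1,d_j\}$ for $j\ge2$. The following expressions form a paired family:*
$$u_1=\varepsilon\,p(U)\,p(U\triangle D),\qquad u_j=\varepsilon^j\,b_{d_1d_j}\,p(U\triangle D_j)\quad(2\le j\le 2r).$$

Over a ring with $\varepsilon=-1$, the resulting identity $\sum_j u_j=0$ is the quadratic Pfaffian identity of [DW, Kn].

*Proof.* Put $Y=U\triangle\{d_1\}$ and $Y'=Y\triangle D$. For every $j$, including $j=1$,
$$u_j=\varepsilon^j\,p(Y\triangle\{d_j\})\,p(Y'\triangle\{d_j\}).$$
A term of $u_j$ is thus given by two matchings whose vertex sets have symmetric difference $D$.

The path starting at $d_j$ ends at some $d_l$ with $l\ne j$. Switching it gives a term of $u_l$ with the same monomial, and this operation is an involution. By (4), it multiplies the sign by $\varepsilon^{j+l}\varepsilon^{|j-l|-1}=\varepsilon$. ∎

**Proof of Theorem B.** We use induction on $r$. For $r=1$, the family is $(\varepsilon p(U\triangle D),\,p(U\triangle D))$, which is paired.

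Let $r\ge2$ and put $v_j=p(U)^{r-2}u_j$. By Lemma 3, the family $(v_1,\dots,v_{2r})$ is paired. Also $v_1=t_*$.

Fix $j\ge2$. Apply the induction hypothesis to $D_j$, and multiply the resulting family by $\varepsilon^jb_{d_1d_j}$. Its distinguished member becomes $\varepsilon v_j$. Exactly $j-2$ vertices of $D_j$ lie between $d_1$ and $d_j$. So adding the edge $d_1d_j$ to a perfect matching of $D_j$ changes the crossing number by $j$ modulo $2$. The other members therefore become the $t_\mu$ with $d_1d_j\in\mu$. Thus
$$\big(\varepsilon v_j,\ (t_\mu)_{\mu\ni d_1d_j}\big)$$
is paired.

Glue these families to $(v_1,\dots,v_{2r})$ by Lemma 2, for $j=2,\dots,2r$ in turn. The result is $(t_*,(t_\mu)_\mu)$. The last assertion of the theorem follows from (2). ∎

**Proof of Theorem A.** It suffices to treat the generic matrix $X$ over $\mathbb F$. Take
$$V=\{1<\dots<n<n'<\dots<1'\}.$$
Give the edge $ij'$ the weight $x_{ij}$, and give all other edges weight zero. For $i<k$, the edges $ij'$ and $kl'$ cross exactly when $j>l$. Hence, for $K,L\subseteq[n]$, the Pfaffian $p(K\cup L')$ equals $\det X[K,L]$ if $|K|=|L|$, and is zero otherwise.

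Apply Theorem B with $U=V$ and $D=I\cup J'$. Then $b_{ij'}=c_{ij}$, and all other $b_{uv}$ vanish. The nonzero $t_\mu$ are the $t_\sigma$, which proves (a).

By (2), relation (1) holds in $\mathbb F$. Lemma 1 now gives (b). ∎

Other choices of $U$ give other identities. For example, take $U=K\cup L'$ with $|K|=|L|$ and $I\cap K=J\cap L=\emptyset$. We obtain Sylvester's identity over every semiring with a symmetry:
$$\det\big(\det A[K\cup\{i\},L\cup\{j\}]\big)_{i\in I,\,j\in J}\ \succeq^\circ\ (\det A[K,L])^{r-1}\det A[K\cup I,L\cup J].$$

The consequences of Jacobi's identity drawn in [AGN] also lose their hypotheses.

**Corollary 4.** *For all $n\times n$ matrices $A,B$ over any semiring with a symmetry, and $1\le k\le n$,*
$$\begin{aligned}
\operatorname{tr}\big((\operatorname{adj}A)^{\wedge k}\big)&\succeq^\circ(\det A)^{k-1}\operatorname{tr}\big(A^{\wedge(n-k)}\big),\\
A^{\wedge k}(\operatorname{adj}A)^{\wedge k}&\succeq^\circ(\det A)^k\,\mathrm{Id}\quad\text{(entrywise)},\\
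\operatorname{tr}\big(((\operatorname{adj}A)BA)^{\wedge k}\big)&\succeq^\circ(\det A)^k\operatorname{tr}\big(B^{\wedge k}\big).
\end{aligned}$$

*Proof.* Write $\Sigma I$ for the sum of the elements of $I$. The $(J,I)$ entry of $(\operatorname{adj}A)^{\wedge k}$ is $\varepsilon^{\Sigma I+\Sigma J}\det C[I,J]$. Summing (1) over $I=J$ gives the first relation.

Laplace expansion only regroups terms, so it is exact in any semiring. Together with (1), it shows that the $(K,I)$ entry of $A^{\wedge k}(\operatorname{adj}A)^{\wedge k}$ is $\succeq^\circ(\det A)^{k-1}\det A'$. Here $A'$ is $A$ with its rows $I$ replaced, in order, by its rows $K$. If $K=I$, then $A'=A$. Otherwise $A'$ has two equal rows, so $\det A'$ has the form $c^\circ$. This gives the second relation.

The third follows from the second, from cyclicity of the trace, and from the Cauchy–Binet relation $(AB)^{\wedge k}\succeq^\circ A^{\wedge k}B^{\wedge k}$ of [G]. This last relation is an instance of (3). ∎

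## 4. Proof of Theorem C

We work with the generic matrix $X$. Over $\mathbb Z$, expand $\det C[I,J]$ by Laplace's rule along the blocks of $\pi$, and apply the classical Jacobi identity to each factor. This gives $\Phi_\pi^-=(\det C[I,J])^-$ for every $\pi$.

By Lemma 1, it remains to prove $\Phi_\pi^+\ge\Phi_\rho^+$. We may assume that $\pi$ is obtained by splitting one block $K$ of $\rho$ into $K_1$ and $K_2$. It then suffices to prove, for $|L|=|K|$, that
$$\operatorname{per}X\cdot\operatorname{per}X(K|L)\ \le\sum_{\substack{L=L_1\sqcup L_2\\|L_1|=|K_1|}}\operatorname{per}X(K_1|L_1)\operatorname{per}X(K_2|L_2).\tag{5}$$

A term on the left is a pair $(M,M')$ of bipartite matchings, where $M$ covers every vertex and $M'$ misses exactly $K\cup L'$. Every path component of their union begins and ends with an edge of $M$. It therefore has odd length and joins a vertex of $K$ to a vertex of $L'$.

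Switch the paths starting in $K_1$, and let $L_1'$ be the set of their other ends. This produces a term on the right with the same monomial. Switching the paths starting in $K_1$ again recovers $(M,M')$. So the map is injective, which proves (5).

For the converse, suppose that $r<n$ and that $\pi$ does not refine $\rho$. Choose $i_1,i_2$ in one block of $\pi$ but in different blocks of $\rho$, and choose a column $y\notin J$. Work over $\mathbb N$ with $\varepsilon=1$. Let all entries of $A$ be $1$, except that column $y$ is zero outside rows $i_1,i_2$.

A square submatrix containing column $y$ has positive permanent exactly when it contains row $i_1$ or row $i_2$. Hence $\Phi_\pi=0<\Phi_\rho$, and $\Phi_\pi\succeq^\circ\Phi_\rho$ fails. ∎

## 5. Proof of Theorem D

Write $Q=Q_1\cdots Q_s$, with each $Q_i$ simple. By (3), it suffices to prove that
$$Q^{\rm red}(a)=Q(a).$$
If $Q(a)=0$ in case (b), then all terms of $Q$ vanish at $a$, and this is clear. So in both cases we may assume that $|Q(a)|\ne0$.

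Note that $|\varepsilon|=1$, because a totally ordered group has no torsion. Call a term of an expression *dominant* if its value at $a$ has maximal modulus among the terms of that expression.

Let $f_i\in\mathbb Z[x]$ be the sum of the dominant terms of $Q_i$, with $\varepsilon=-1$. It is nonzero because $Q_i$ is simple. A product of terms, one from each $Q_i$, is dominant in $Q$ exactly when every factor is dominant. So the part of $Q^-$ formed by the monomials of modulus $|Q(a)|$ is
$$f=f_1\cdots f_s\ne0.$$
Consequently $|Q^{\rm red}(a)|=|Q(a)|$, and the dominant terms of $Q^{\rm red}$ are the terms of $f$.

Since $Q^{\rm red}$ is a partial sum of $Q$, axiom (T2) finishes the proof whenever $Q(a)$ is invertible. This covers (a), and also $\mathbb R_{\max}$.

There remains the case where $Q(a)$ is a nonzero, noninvertible element of $\mathbb{ER}_{\max}$ or $\mathbb{SR}_{\max}$. Call such elements *balanced*. A balanced element is determined by its modulus, so we must show that $Q^{\rm red}(a)$ is balanced. By the addition rules of these semirings, a nonzero sum is balanced exactly when one of the following holds:

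* a dominant summand is balanced;
* in $\mathbb{ER}_{\max}$, there are at least two dominant summands;
* in $\mathbb{SR}_{\max}$, there are dominant summands of opposite signs.

If a variable occurring in $f$ has a balanced value, we are done. Otherwise all variables occurring in $f$ have invertible values. This includes all variables occurring in any $f_i$, because degrees in each variable add under multiplication. Choose $i$ such that $Q_i(a)$ is balanced.

In $\mathbb{ER}_{\max}$, the polynomial $f_i$ then has at least two monomials. So does its nonzero multiple $f$, and we are done.

In $\mathbb{SR}_{\max}$, replace $x_j$ by $-x_j$ whenever $a_j$ has negative sign. The signs of the coefficients of $f_i$ and $f$ are now the signs of the values of their terms. Thus $f_i$ has coefficients of both signs.

Given a monomial of $f_i$, set its variables equal to a large real number $t$, and set all other variables equal to $1/t$. Since all monomials are squarefree, this monomial outgrows the others as $t\to\infty$. Hence $f_i$ takes both signs on the open positive orthant, and so it vanishes at a point of that orthant. The nonzero polynomial $f$ vanishes there too. It therefore has coefficients of both signs, and $Q^{\rm red}(a)$ is balanced. ∎

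**Remark.** Theorem D does not extend to all semirings. For $P=1+\varepsilon x^2$ and $Q=(1+x)(1+\varepsilon x)$, it fails over $\mathbb N$ at $\varepsilon=x=1$. Squarefreeness cannot be dropped from (b) either. For $P=1+x^3$ and $Q=(1+x)(1+\varepsilon x+x^2)$, we have $P(1)=1$ and $Q(1)=1^\circ$ in $\mathbb{SR}_{\max}$.

As an application, we obtain a common extension of the Jacobi and Sylvester–Franke relations. For $k$-subsets of $[n]$, write $K\le I$ if the increasing lists of their elements compare entrywise. A family $\mathcal F$ of $k$-subsets is *shifted* if $K\le I\in\mathcal F$ implies $K\in\mathcal F$.

Let $d_m$ be the number of members of $\mathcal F$ containing $m$, with $d_{n+1}=0$. For a shifted family, replacing $m+1$ by $m$ in the members that contain $m+1$ but not $m$ shows that $d_m\ge d_{m+1}$.

**Corollary 5.** *Let $\mathcal F$ be shifted, and let $\Delta_m$ be the $m$th leading principal minor of $A$. Then*
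$$\det\big(A^{\wedge k}[\mathcal F,\mathcal F]\big)\ \succeq^\circ\ \prod_{m=1}^n\Delta_m^{\,d_m-d_{m+1}}$$
*for every $A$ over $\mathbb R_{\max}$, $\mathbb{ER}_{\max}$ or $\mathbb{SR}_{\max}$. The same holds over any tropical semiring when the right side is invertible.*

*Proof.* By Theorem D, it suffices to prove the classical equality. Over $\mathbb Q(x)$, write $X=LU$, with $L$ lower unitriangular and $U$ upper triangular. Then $u_{mm}=\Delta_m/\Delta_{m-1}$, where $\Delta_0=1$.

We have $\det L[I,K]=0$ unless $K\le I$. So the Cauchy–Binet formula gives
$$X^{\wedge k}[\mathcal F,\mathcal F]=L^{\wedge k}[\mathcal F,\mathcal F]\;U^{\wedge k}[\mathcal F,\mathcal F].$$
Both factors are triangular in lexicographic order. The determinant is therefore $\prod_m u_{mm}^{d_m}=\prod_m\Delta_m^{d_m-d_{m+1}}$. ∎

The family $\{[n]\setminus\{i\}:i>n-r\}$ gives Jacobi's relation. The family of all $k$-subsets gives
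$$\det A^{\wedge k}\succeq^\circ(\det A)^{N},\qquad N=\binom{n-1}{k-1}.\tag{6}$$

## 6. Proof of Theorem E

Put $P=\det X^{\wedge k}$ and $Q=(\det X)^N$ in $\mathbb F$. By the proof of Corollary 5, $P^-=Q^-$.

A term of $P$ is specified by a permutation $\theta$ of the $k$-subsets, together with a bijection $\tau_I:I\to\theta(I)$ for each $k$-subset $I$. Its sign is the product of the signs of $\theta$ and of all the $\tau_I$. Its monomial is $\prod_I\prod_{i\in I}x_{i\tau_I(i)}$.

The exponent matrix of this monomial has all row and column sums equal to $N$. By König's theorem, it is a sum of $N$ permutation matrices. Hence, as observed in [AGN], every term of $P$ has modulus at most $|\delta|$ at $A$.

**Part (a).** By (6), $P(A)=\delta+c^\circ$ for some $c$. The bound just proved gives $|c|\le|\delta|$. Since $\delta$ is zero or balanced, it follows that $P(A)=\delta$.

**Part (b).** Let $q$ be the number of optimal permutations.

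*Step 1: the dominant terms.* Every permutation $\sigma$ contained in $\Omega$ is optimal. Indeed, subtract its matrix from the sum of the $q$ optimal permutation matrices. By König's theorem, the result is a sum of $q-1$ permutation matrices. The product of the weights of these permutations and of $\sigma$ has modulus $|\det A|^q$. So all of them are optimal.

It follows that a term of $P$ has modulus $|\delta|$ exactly when it uses only edges of $\Omega$. Such terms exist: take the $\tau_I$ to be the restrictions of one optimal permutation. So these are the dominant terms, and by (T1) their sum is $P(A)$.

Axiom (T2) has three consequences.

* The signed weight of each optimal permutation equals $\det A$. So each dominant term of $P$ has value $\delta$ or $\varepsilon\delta$.
* If $q\ge2$, then $\det A+\det A=\det A$. So the semiring is idempotent.
* We have $\delta^\circ\ne\delta$. Otherwise (T2) would give $\varepsilon\delta=\delta$, and hence $\varepsilon=1$.

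*Step 2: the listed cases.* The cases $k=1$ and $k=n$ are immediate.

The expression $Q$ has $q^N$ dominant terms, all of value $\delta$. Since $\varepsilon\delta\ne\delta$, none of them is deleted in forming $Q^{\rm red}$. By (3), they all occur in $P$, with their multiplicities. So $P(A)=Q(A)$ as soon as $P$ has exactly $q^N$ dominant terms.

The number of dominant terms of $P$ is $\operatorname{per}H$, where $H_{IJ}$ counts the bijections $I\to J$ contained in $\Omega$. Suppose that $\Omega$ has $t$ components of size $2$ and that all the others have size $1$. A component of size $2$ is complete bipartite, so $q=2^t$. Up to permutations of rows and columns, $H$ is block diagonal, as follows.

* If $t=0$, then $H$ is a permutation matrix, and $\operatorname{per}H=1$.
* If $t=1$, then $H$ has $\binom{n-2}{k-2}$ blocks $(2)$ and $\binom{n-2}{k-1}$ all-ones blocks of order $2$. Its other blocks are $(1)$. So $\operatorname{per}H=2^N$.
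* If $k=n-1$, then $H$ has $n-2t$ blocks $(2^t)$, and $t$ blocks of order $2$ with all entries $2^{t-1}$. So $\operatorname{per}H=2^{t(n-2t)+t(2t-1)}=2^{t(n-1)}$.

In each case $\operatorname{per}H=q^N$, as required.

*Step 3: all other cases.* Now $2\le k\le n-1$ and $q\ge2$. By Step 1, it suffices to find two dominant terms of $P$ with the same monomial and opposite signs. Idempotency then gives $P(A)=\delta^\circ$.

Permuting the columns of $X$ multiplies $P$ by a sign. So we may assume that the identity permutation is optimal. Regard $\Omega$ as a digraph on $[n]$. It has all loops, and every arc lies on a directed cycle.

Regard a $k$-subset as a placement of $k$ tokens. A *move* is a bijection between two $k$-subsets that uses only arcs of $\Omega$. A token that uses a loop stays in place. Suppose that we have a cycle of moves
$$I_0\xrightarrow{\tau_1}I_1\xrightarrow{\tau_2}I_2\to\cdots\to I_s=I_0,\qquad s\ge3,\tag{7}$$
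through $s$ distinct sets, such that no token is displaced by both $\tau_1$ and $\tau_2$.

This cycle, together with the identity bijection on every other $k$-subset, is a dominant term. Form a second term by using $\tau_2\tau_1:I_0\to I_2$ and the identity on $I_1$, in place of $\tau_1$ and $\tau_2$.

If a token travels $i\to j\to l$ in the first two moves, then $i=j$ or $j=l$. So $x_{ij}x_{jl}=x_{il}x_{jj}$, and the two terms have the same monomial. Signs of bijections are multiplicative, while $\theta$ has changed from an $s$-cycle to an $(s-1)$-cycle. So the two terms have opposite signs.

It remains to construct (7). Its starting point is arbitrary, so any two consecutive moves may serve as $\tau_1,\tau_2$. A component of size at least $3$ contains a directed cycle of length at least $3$, or two $2$-cycles with a common vertex. So, with suitable names for the vertices, one of the following three situations occurs. In each, the tokens not mentioned stay fixed outside the vertices listed.

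(i) *There is a cycle $1\to2\to\dots\to\ell\to1$ with $\ell\ge3$.* Put $j=\min(k,\ell-1)\ge2$ and place tokens on $1,\dots,j$. There is room for the other tokens, because $k-j\le n-\ell$.

Move the token at $j$ to $\ell$, one arc at a time. Then make the moves $j-1\to j,\ \dots,\ 1\to2$, and finally $\ell\to1$. These $\ell$ moves restore the initial set. Each adds $1$ modulo $\ell$ to the sum of the positions, so the $\ell$ sets are distinct. The last two moves displace different tokens.

(ii) *There are $2$-cycles $1\leftrightarrow2$ and $2\leftrightarrow3$.* Here $k-2\le n-3$. Use
$$\{1,2\}\to\{1,3\}\to\{2,3\}\to\{1,2\}.$$
The first move is $2\to3$, and the second is $1\to2$. The third makes $2\to1$ and $3\to2$ simultaneously.

(iii) *There are $2$-cycles $1\leftrightarrow2$ and $3\leftrightarrow4$, and $k\le n-2$.* Here $k-2\le n-4$. Use
$$\{1,3\}\to\{2,3\}\to\{2,4\}\to\{1,4\}\to\{1,3\}.$$

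In (ii) and (iii), the first two moves displace different tokens. This completes the proof. ∎

## 7. A remaining question

Theorem A with $r=n$ shows that (6) holds over every semiring with a symmetry when $k=n-1$. For $2\le k\le n-2$, I have proved (6) only in the settings of Theorem D. By Lemma 1, its validity over all semirings is equivalent to the coefficientwise inequality
$$\operatorname{per}\big(\operatorname{per}X[I,J]\big)_{|I|=|J|=k}\ \ge\ (\operatorname{per}X)^{\binom{n-1}{k-1}}.$$
I do not know whether this holds in general.
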